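# A short proof of the existence of the orthogonal polynomials associated with root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** To each irreducible admissible pair $(R,S)$ of root systems Macdonald attached an orthogonal basis of $W$-invariant Laurent polynomials, unitriangular for the dominance order and rational in the parameters $q,t$. We prove that this basis exists by a single argument that covers all pairs, reduced or not. We use words in $n+1$ divided-difference operators, followed by a symmetrization. No relation among these operators is required, and eigenvalues have to be known only at $t=1$.

## Introduction

The Macdonald polynomial $P_\lambda$ is obtained from the orbit sum $m_\lambda$ by removing its projection on the span of the $m_\mu$ with $\mu<\lambda$. Because the order on dominant weights is only partial, it is not evident that $P_\lambda$ and $P_\mu$ are orthogonal when $\lambda$ and $\mu$ are incomparable. Nor is it evident that the coefficients are rational functions of the parameters. These two assertions make up Theorem (4.1) of [10], and our object is to prove them as economically as we can.

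There are two standard proofs for general root systems.

(i) Macdonald [10] writes down a self-adjoint difference operator and computes its eigenvalues. He uses a minuscule weight when there is one, a combination of two minuscule weights in type $D_n$, and a quasi-minuscule weight in types $E_8$, $F_4$ and $G_2$. That the eigenvalues are distinct is checked case by case, and for the exceptional types it rests on results about generators of the invariants of $W$.

(ii) Cherednik [2, 3] obtains commuting operators uniformly from the affine Hecke algebra. The non-reduced case is due to Noumi [12] and Sahi [13], and there are expositions in [7, 11, 14]. Here one needs the braid relations for the Demazure–Lusztig operators, the commutativity of the elements $Y^\pi$, and the centrality of their symmetric functions. One also needs a refined order on all weights in order to compute the spectrum.

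The proof below uses none of the ingredients just listed. It rests on the observation that one needs only an operator which is triangular, has a triangular adjoint, and has distinct diagonal entries. The Demazure–Lusztig operators $H_0,\dots,H_n$ preserve the dominance filtration and are symmetric for a suitable bilinear form. Hence *every* word in them, once symmetrized, has the first two properties, the adjoint coming from the reversed word. At $t=1$ the $H_i$ become the generators of the affine Weyl group, and any word for a sufficiently general translation then has the third property.

The individual tools are known. Up to normalization and inversion, the $H_i$ are the operators of Lusztig [9], Cherednik [2] and Noumi [12], and (4.4) and (4.5) below are versions of their familiar properties [3, 11]. The symmetrizer, the deduction of the theorem from a triangular operator, and the device of testing eigenvalues at $t=1$ all come from [10]. Continuity in the parameters, and triangularity by expansion at infinity, are used much as in [8, 4]. The closest precedent for the method is Heckman's treatment [5] of the limit $q\to1$, where orthogonality is obtained by symmetrizing powers of reflection operators that do not commute. What we believe to be new is that in the $q$-case arbitrary words suffice, so that the Hecke algebra drops out of the argument. The price is that we obtain no formula for the eigenvalues.

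Sections 1 and 2 fix the notation and the scalar product. In Section 3 we state the theorem and reduce it to a proposition about operators, which is proved in Sections 4 and 5. Section 6 works out an example in rank 1. The only results we quote are the textbook facts (1.1), (1.2), (4.1) and (4.2) about root systems.

## §1

Throughout, $R$ and $S$ are irreducible root systems spanning a Euclidean space $V$ of dimension $n$. They have a common Weyl group $W$, and $S$ is reduced. Each $\alpha\in R$ can be written as $\alpha=u_\alpha\alpha_*$ with $\alpha_*\in S$ and $u_\alpha>0$. We have $u_{w\alpha}=u_\alpha$, and $u_{2\alpha}=2u_\alpha$ if $2\alpha\in R$. As in [10], the scale is chosen so that the $u_\alpha$ are integers.

The parameters are $q$ and one $t_\alpha$ for each $W$-orbit in $R$. We put $q_\alpha=q^{u_\alpha}$, and $t_\alpha=1$ when $\alpha\notin R$. Let $\mathbb Z[t]$ be the polynomial ring generated by the $t_\alpha$ and $t_{2\alpha}^{1/2}$ $(\alpha\in R)$, and let $\mathbb Q(q,t)$ be the field of fractions of $\mathbb Z[q,t]$. By "$t=1$" we mean that all the generators of $\mathbb Z[t]$ are set equal to $1$.

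Fix positive roots $R^+$. Let $Q$ be the root lattice of $R$, $Q^+$ the monoid generated by $R^+$, $P$ the weight lattice, and $P^{++}$ the set of dominant weights. Write $\mu\le\lambda$ if $\lambda-\mu\in Q^+$. The set
$$R_2=\{\alpha\in R:2\alpha\notin R\}$$
is a reduced root system with weight lattice $P$, and $\alpha\mapsto\alpha_*$ maps it bijectively onto $S$.

Let $A$ be the real group algebra of $P$, with basis $(e^\nu)_{\nu\in P}$, and let $f\mapsto\bar f$ be the linear map $e^\nu\mapsto e^{-\nu}$. The orbit sums $m_\lambda=\sum_{\nu\in W\lambda}e^\nu$, $\lambda\in P^{++}$, form a basis of $A^W$. Put
$$\delta=\prod_{\alpha\in R_2^+}(e^{\alpha/2}-e^{-\alpha/2})\in\mathbb Z[P].$$
We recall the following from [1, Ch. VI, §§1 and 3].

**(1.1)** *If $\lambda\in P^{++}$, then $w\lambda\le\lambda$ for all $w\in W$, and only finitely many dominant weights are $\le\lambda$. If $w_0$ is the longest element of $W$, then $\lambda\mapsto-w_0\lambda$ is an order-preserving involution of $P^{++}$, and $\overline{m_\lambda}=m_{-w_0\lambda}$.*

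**(1.2)** *The elements $f\in\mathbb Z[P]$ such that $wf=\det(w)f$ for all $w\in W$ are precisely those of $\delta\,\mathbb Z[P]^W$.*

For $\lambda\in P^{++}$ let
$$A_\lambda=\operatorname{span}\{e^\nu:\ w\nu\le\lambda\ \text{ for all } w\in W\}.$$
This space is $W$-stable, and $A_\lambda^W$ has as a basis the $m_\mu$ with $\mu\le\lambda$. An operator on $A^W$ is *triangular* if it preserves every $A_\lambda^W$.

## §2

Let $T$ be the compact torus with character group $P$, equipped with its Haar probability measure. With $(x;q)_\infty=\prod_{j\ge0}(1-xq^j)$, the weight function and scalar product of [10] are
$$\Delta=\prod_{\alpha\in R}\frac{(t_{2\alpha}^{1/2}e^\alpha;q_\alpha)_\infty}{(t_\alpha t_{2\alpha}^{1/2}e^\alpha;q_\alpha)_\infty},\qquad \langle f,g\rangle=|W|^{-1}\int_Tf\bar g\,\Delta. \tag{2.1}$$
We take the parameters in the region
$$\Omega:\qquad 0\le q<1,\qquad t_\alpha\ge0,\qquad 0\le t_\alpha t_{2\alpha}^{1/2}\le1\qquad(\alpha\in R),$$
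square roots being non-negative. Its interior $\Omega^\circ$ is dense in $\Omega$. The case in which the parameters are indeterminates will be deduced at the end of §5.

We shall index the factors of $\Delta$ by affine roots. Let $\hat V=V\oplus\mathbb Rd$, with $d$ orthogonal to all of $\hat V$, and put $e^{\nu+md}=q^me^\nu$. An *affine root* is a vector
$$a=\alpha+ju_\alpha d=u_\alpha(\alpha_*+jd)\qquad(\alpha\in R_2,\ j\in\mathbb Z),$$
and $\alpha$ is its *gradient*. We write $a>0$ if either $j>0$, or $j=0$ and $\alpha\in R^+$. Define
$$c_a=\frac{(1-re^{a/2})(1+r'e^{a/2})}{1-e^a},\qquad r=t_{\alpha/2}t_\alpha^{1/2},\quad r'=t_\alpha^{1/2}. \tag{2.2}$$
If $\frac12\alpha\notin R$, this is simply $(1-t_\alpha e^a)/(1-e^a)$. If $\frac12\alpha\in R$, then $e^{a/2}=q_{\alpha/2}^je^{\alpha/2}$. In either case the numerator has coefficients in $\mathbb Z[t]$, and $c_a=1$ when $t=1$.

In (2.1), the $j$th factor belonging to $\alpha\in R_2$, multiplied by that belonging to $\frac12\alpha$ if this is a root, equals $c_a^{-1}$. Thus $\Delta$ is the product of the $c_a^{-1}$ with $j\ge0$. Omitting the negative affine roots from this product, we obtain
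$$\Delta'=\prod_{a>0}c_a^{-1}=\Pi\,\Delta,\qquad\text{where}\quad \Pi=\prod_{\alpha\in R_2^+}c_{-\alpha}. \tag{2.3}$$

On $\Omega$ we have $0\le r,r'\le1$. Since $|1-y|\le2|1-ry|$ for $|y|\le1$, the factors $c_a^{-1}$ with $j=0$ are bounded by $4$ on $T$. The product of the others converges uniformly on $T$, locally uniformly in the parameters. Also $\Delta>0$ almost everywhere, the factors belonging to $\alpha$ and $-\alpha$ being complex conjugates. Hence the scalar product is real, symmetric and positive definite, and by dominated convergence it depends continuously on the point of $\Omega$.

At points of $\Omega^\circ$ we shall also use the symmetric bilinear form
$$(f,g)=\int_Tfg\,\Delta'\qquad(f,g\in A),$$
in which no bar occurs. It can be computed from a series. Expand each $c_a^{-1}$ in non-negative powers of $e^{a/2}$ and multiply out, treating $e^d$ as an indeterminate. An element of $\hat V$ is a sum of halves of positive affine roots in only finitely many ways, so the result is a series $\sum b_\gamma e^\gamma$, with $\gamma\in Q\oplus\mathbb Zd$ and $b_\gamma\in\mathbb Z[t]$.

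On $\Omega^\circ$ we have $r,r'<1$, so the absolute values on $T$ of the terms of $c_a^{-1}$ have a finite sum, which is $1+O(q^{j/2})$. The series therefore converges absolutely and uniformly on $T$, and
$$\int_Te^\eta\Delta'=\sum_{m\in\mathbb Z}b_{md-\eta}\,q^m\qquad(\eta\in P\oplus\mathbb Zd). \tag{2.4}$$
The same holds, with its own coefficients $b_\gamma$, for any subproduct of $\Delta'$.

## §3

**Theorem (3.1)** (Macdonald). *There is exactly one basis $(P_\lambda)_{\lambda\in P^{++}}$ of $A^W$ with the following properties:*

(i) *$P_\lambda=m_\lambda+\sum_{\mu<\lambda}v_{\lambda\mu}m_\mu$, summed over dominant $\mu$, with $v_{\lambda\mu}\in\mathbb Q(q,t)$;*

(ii) *$\langle P_\lambda,P_\mu\rangle=0$ whenever $\lambda\ne\mu$.*

More precisely, at every point of $\Omega$ there is a unique orthogonal basis of this triangular shape. Its coefficients are continuous on $\Omega$, and they agree with the rational functions $v_{\lambda\mu}$ wherever the latter are defined.

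We shall deduce the theorem from the following statement.

**Proposition (3.2).** *Let $\Lambda$ be a finite subset of $P^{++}$. There are operators $E$ and $E^*$ on $A^W$, whose matrices in the basis $(m_\lambda)$ have entries in $\mathbb Z[q^{\pm1},t]$, such that*

(i) *$E$ and $E^*$ are triangular;*

(ii) *$\langle Ef,g\rangle=\langle f,E^*g\rangle$ for all $f,g\in A^W$, at every point of $\Omega^\circ$;*

(iii) *the diagonal entries $\kappa_\lambda$ of $E$, for $\lambda\in\Lambda$, are distinct elements of $\mathbb Z[q^{\pm1},t]$.*

Assume this for the moment. Let $M_\lambda$ be the span of the $m_\mu$ with $\mu<\lambda$. At each point of $\Omega$ define $P_\lambda$ to be the unique element of $m_\lambda+M_\lambda$ orthogonal to $M_\lambda$. It depends continuously on the parameters. In any basis as in the theorem, the members of index $<\lambda$ span $M_\lambda$, so the member of index $\lambda$ must be this $P_\lambda$. This proves uniqueness.

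At a point of $\Omega^\circ$, the element $EP_\lambda-\kappa_\lambda P_\lambda$ lies in $M_\lambda$ because $E$ is triangular. It is orthogonal to $M_\lambda$ because $E^*$ is triangular. Hence
$$EP_\lambda=\kappa_\lambda P_\lambda .$$
In the same way $P_\mu$ is an eigenvector of $E^*$. Its eigenvalue is $\kappa_\mu$, since $\langle P_\mu,E^*P_\mu\rangle=\langle EP_\mu,P_\mu\rangle$. Consequently
$$(\kappa_\lambda-\kappa_\mu)\langle P_\lambda,P_\mu\rangle=0.$$
Given $\lambda\neq\mu$, take $\Lambda=\{\lambda,\mu\}$. The first factor is then non-zero on a dense subset of $\Omega$, so by continuity $\langle P_\lambda,P_\mu\rangle=0$ throughout $\Omega$.

Finally, take $\Lambda=\{\mu\in P^{++}:\mu\le\lambda\}$. Since $m_\lambda-P_\lambda$ is a linear combination of the $P_\mu$ with $\mu<\lambda$, we have
$$P_\lambda=\prod_{\mu<\lambda}\frac{E-\kappa_\mu}{\kappa_\lambda-\kappa_\mu}\;m_\lambda \tag{3.3}$$
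on a dense subset of $\Omega$. The right-hand side has coefficients in $\mathbb Q(q,t)$, and by continuity each of these agrees with the corresponding coefficient of $P_\lambda$ wherever it is defined. ∎

## §4

For an affine root $a$ with gradient $\alpha$, let
$$s_a(v)=v-\langle v,\alpha^\vee\rangle a\qquad(v\in\hat V),$$
where $\alpha^\vee=2\alpha/|\alpha|^2$. Up to positive scalar factors our affine roots are the elements of $S+\mathbb Zd$, so the $s_a$ are the reflections in the affine Weyl group of $S$. They fix $d$, permute the affine roots, and act on gradients through $W$. They also preserve $P\oplus\mathbb Zd$. Hence for $q>0$ they act as automorphisms of the algebra $A$:
$$s_ae^\nu=e^\nu(e^a)^{-\langle\nu,\alpha^\vee\rangle}.$$

Let $a_1,\dots,a_n$ be the simple roots of $R_2$. Let $a_0=-\varphi+u_\varphi d$, where $\varphi\in R_2$ is such that $\varphi_*$ is the highest root of $S$. Write $s_i=s_{a_i}$, and let $L$ be the lattice generated by $S^\vee$. We recall two facts [6, Lemma 3.7 and Proposition 6.5].

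**(4.1)** *For $0\le i\le n$, the reflection $s_i$ permutes the positive affine roots other than $a_i$.*

**(4.2)** *For each $\pi\in L$, the translation $T_\pi:v\mapsto v+\langle v,\pi\rangle d$ is a product of reflections taken from $s_0,\dots,s_n$.*

Now define
$$H_if=f-c_{a_i}(f-s_if)\qquad(f\in A,\ 0\le i\le n). \tag{4.3}$$
When $t=1$ we have $H_i=s_i$. We need just two further properties of these operators.

**(4.4)** *$H_i$ maps each $A_\lambda$ into itself, and its matrix in the basis $(e^\nu)$ has entries in $\mathbb Z[q^{\pm1},t]$.*

*Proof.* Let $\alpha$ be the gradient of $a_i$, and put $x=e^{a_i}$ and $m=\langle\nu,\alpha^\vee\rangle$. Then
$$\frac{e^\nu-s_ie^\nu}{1-x}=\begin{cases}-e^\nu(x^{-1}+x^{-2}+\dots+x^{-m})&\text{if } m\ge0,\\ \ \ e^\nu(1+x+\dots+x^{-m-1})&\text{if } m<0.\end{cases}$$
The numerator of $c_{a_i}$ involves only $1$, $x$ and, if $\frac12\alpha\in R$, $x^{1/2}$. Hence $H_ie^\nu$ is a $\mathbb Z[q^{\pm1},t]$-combination of terms $e^\xi$, where $\xi$ lies between $\nu$ and $s_\alpha\nu=\nu-m\alpha$ on a string of weights with step $\alpha$, or $\frac12\alpha$ if that is a root.

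For each $w\in W$, the weight $w\xi$ therefore lies between $w\nu$ and $ws_\alpha\nu$ on a string whose step is a root, and so it is $\le$ one of these two weights. If $e^\nu\in A_\lambda$, both are $\le\lambda$, whence $e^\xi\in A_\lambda$. ∎

**(4.5)** *At each point of $\Omega^\circ$ we have $(H_if,g)=(f,H_ig)$ for all $f,g\in A$.*

*Proof.* Let $\Delta_i=c_{a_i}\Delta'$ be the product of the $c_a^{-1}$ over the positive $a\ne a_i$, and let $\sum b_\gamma e^\gamma$ be its expansion as in §2. By (4.1), $s_i$ permutes the factors of $\Delta_i$, so that $b_{s_i\gamma}=b_\gamma$. Since $s_id=d$, the sum (2.4) for $\Delta_i$ is unaltered when $\eta$ is replaced by $s_i\eta$. Thus
$$\int_T(s_ih)\,\Delta_i=\int_Th\,\Delta_i\qquad(h\in A).$$
Taking $h=(s_if)g$, we see that
$$(H_if,g)=(f,g)-\int_Tfg\,\Delta_i+\int_T(s_if)\,g\,\Delta_i$$
is symmetric in $f$ and $g$. ∎

## §5

To return from $A$ to $A^W$ we use the symmetrizer
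$$Uf=\sum_{w\in W}w(\Pi f),$$
which reduces to $\sum_w w$ when $t=1$.

**(5.1)** *$U$ maps each $A_\lambda$ into $A_\lambda^W$, and its matrix has entries in $\mathbb Z[t]$. At each point of $\Omega^\circ$,*
$$(f,\bar g)=\langle Uf,g\rangle\qquad(f\in A,\ g\in A^W).$$

*Proof.* By (2.2), $\delta\Pi$ is a Laurent polynomial with coefficients in $\mathbb Z[t]$. Since
$$\delta\,Ue^\nu=\sum_{w\in W}\det(w)\,w(\delta\Pi e^\nu),$$
it follows from (1.2) that $Ue^\nu$ lies in $A^W$ and has coefficients in $\mathbb Z[t]$.

Let $\alpha\in R_2^+$. Both $c_{-\alpha}$ and $c_\alpha$ can be expanded as formal series with exponents in $-Q^+$; for $c_\alpha$, first divide numerator and denominator by $e^\alpha$. The same is therefore true of each $w\Pi$. If $f\in A_\lambda$, every exponent of $wf$ is $\le\lambda$, and so every exponent of $Uf=\sum_w(w\Pi)(wf)$ is $\le\lambda$. Being $W$-invariant, $Uf$ lies in $A_\lambda^W$.

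Lastly, $(f,\bar g)=\int_T(\Pi f)\,\bar g\Delta$ by (2.3). As $\bar g\Delta$ is $W$-invariant, we may replace $\Pi f$ in this integral by its average $|W|^{-1}Uf$. ∎

*Proof of* (3.2). Choose $\pi\in L$ such that
$$\langle\lambda,\pi\rangle\ne\langle w\mu,\pi\rangle\qquad\text{for all } w\in W\text{ and all distinct }\lambda,\mu\in\Lambda. \tag{5.2}$$
This is possible because $L$ is not contained in a finite union of hyperplanes. By (4.2) we can write $T_\pi=s_{i_1}\cdots s_{i_l}$, and any such expression will serve. Put
$$Y=H_{i_1}\cdots H_{i_l},\qquad Y'=H_{i_l}\cdots H_{i_1},$$
and for $f,g\in A^W$ define
$$Ef=UYf,\qquad E^*g=\overline{UY'\bar g}.$$

By (4.4) and (5.1), $UY$ and $UY'$ are triangular on $A^W$, with entries in $\mathbb Z[q^{\pm1},t]$. By (1.1) the same is then true of $E^*$. This gives (i).

By (5.1) and (4.5),
$$\langle Ef,g\rangle=(Yf,\bar g)=(Y'\bar g,f)=\langle UY'\bar g,\bar f\rangle=\langle f,E^*g\rangle,$$
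which is (ii).

When $t=1$ we have $Y=T_\pi$, so that $Ye^\nu=q^{\langle\nu,\pi\rangle}e^\nu$, and therefore
$$Em_\lambda=\sum_{\nu\in W\lambda}q^{\langle\nu,\pi\rangle}\sum_{w\in W}e^{w\nu}=\Big(\sum_{w\in W}q^{\langle w\lambda,\pi\rangle}\Big)m_\lambda .$$
For distinct $\lambda,\mu\in\Lambda$, the monomial $q^{\langle\lambda,\pi\rangle}$ thus occurs in $\kappa_\lambda|_{t=1}$, and by (5.2) it does not occur in $\kappa_\mu|_{t=1}$. This gives (iii), and Theorem (3.1) is proved. ∎

*Remark.* When $q$ and the $t_\alpha$ are indeterminates, the scalar product of $f,g\in A^W$ is defined in [10, §3] to be a fixed non-zero multiple of the formal series $(f,\bar g)$ given by (2.4). The theorem in this form follows at once.

Indeed, by (5.1) the element $U1\in A_0^W$ is a polynomial in $t$, and it is non-zero because its value at $t=1$ is $|W|$. For $f,g\in A^W$ we have $(f,\bar g)=(U1)\langle f,g\rangle$ on $\Omega^\circ$. If $f$ and $g$ have coefficients in $\mathbb Z[q,t]$, then $(f,\bar g)$ is an element of $\mathbb Z[t][[q]]$ that converges on $\Omega^\circ$. It is therefore zero as a formal series if and only if $\langle f,g\rangle$ vanishes throughout $\Omega^\circ$. On clearing denominators, we obtain both existence and uniqueness over $\mathbb Q(q,t)$.

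## §6

As an illustration, let $R=S=\{\pm\alpha\}$, and write $z=e^\alpha$ and $t=t_\alpha$. Then $s_1z=z^{-1}$ and $s_0z=q^2z^{-1}$, so that $T_{\alpha^\vee}=s_1s_0$. Since $H_1$ fixes $A^W$ pointwise, (4.5) and (5.1) give $UH_1=U$. Hence $E=UH_0$. From the definitions,
$$H_0m_\alpha=q^{-2}z+(1-t)(q^{-1}-q)+(1-t+tq^2)z^{-1},$$
$$Uz=m_\alpha+1-t,\qquad U1=1+t,\qquad Uz^{-1}=t\,m_\alpha+t-1 .$$
Thus $E1=1+t$ and
$$Em_\alpha=(q^{-2}+t-t^2+t^2q^2)\,m_\alpha+q^{-2}(1-q^2)(1+q)(1-t)(1+qt),$$
and (3.3) yields the $q$-ultraspherical polynomial
$$P_\alpha=m_\alpha+\frac{(1+q)(1-t)}{1-qt}.$$

The example also shows why real parameters must be restricted when the scalar product is taken to be an integral over $T$. For $q=0$ and $t>1$, the weight $\Delta$ is a constant multiple of the weight with parameter $t^{-1}$. The integral then selects $m_\alpha+1-t^{-1}$, which is not the value $m_\alpha+1-t$ of the rational expression above. Outside $\Omega$ the theorem is to be understood in the formal sense of §5.

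## References

1. N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres 4, 5 et 6, Hermann, Paris, 1968.
2. I. Cherednik, Double affine Hecke algebras and Macdonald's conjectures, *Ann. of Math.* 141 (1995), 191–216.
3. I. Cherednik, Nonsymmetric Macdonald polynomials, *Internat. Math. Res. Notices* (1995), 483–515; arXiv:q-alg/9505029.
4. J. F. van Diejen and E. Emsiz, A generalized Macdonald operator, *Internat. Math. Res. Notices* (2011); arXiv:1009.4486.
5. G. J. Heckman, An elementary approach to the hypergeometric shift operators of Opdam, *Invent. Math.* 103 (1991), 341–350.
6. V. G. Kac, *Infinite dimensional Lie algebras*, 3rd edition, Cambridge University Press, 1990.
7. A. A. Kirillov, Jr., Lectures on affine Hecke algebras and Macdonald's conjectures, *Bull. Amer. Math. Soc.* 34 (1997), 251–292.
8. T. H. Koornwinder, Askey–Wilson polynomials for root systems of type BC, *Contemp. Math.* 138 (1992), 189–204.
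9. G. Lusztig, Equivariant K-theory and representations of Hecke algebras, *Proc. Amer. Math. Soc.* 94 (1985), 337–342.
10. I. G. Macdonald, Orthogonal polynomials associated with root systems, *Sém. Lothar. Combin.* 45 (2000), Art. B45a; arXiv:math/0011046.
11. I. G. Macdonald, *Affine Hecke algebras and orthogonal polynomials*, Cambridge University Press, 2003.
12. M. Noumi, Macdonald–Koornwinder polynomials and affine Hecke rings (in Japanese), *RIMS Kôkyûroku* 919 (1995), 44–55.
13. S. Sahi, Nonsymmetric Koornwinder polynomials and duality, *Ann. of Math.* 150 (1999), 267–282.
14. J. V. Stokman, Macdonald–Koornwinder polynomials, arXiv:1111.6112.
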